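\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\aug}{\operatorname{aug}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cob}{\mathbf{2Cob}^{\mathrm{ext}}}
\newcommand{\Vect}{\mathbf{Vect}_k}

\begin{document}

\title{A state sum for every two-dimensional open-closed\\ Topological Quantum Field Theory}
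\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every two-dimensional open-closed Topological Quantum Field Theory (TQFT) over an algebraically closed field of characteristic other than $2$ and $3$ is computed by a finite state sum. This removes both restrictions in the construction of Lauda and Pfeiffer: the algebra of the interval need not be strongly separable, or even semisimple, and the algebra of the circle need not be its centre. The contraction rule is the usual one, but the tensors live on a finite-dimensional super vector space, and the TQFT is recovered as a subquotient. The main ingredient is an exact lattice formula for Landau--Ginzburg models. In characteristic zero, we also determine all invariants of closed surfaces that such state sums can produce.
\end{abstract}

\noindent{\small Mathematics Subject Classification (2020): 57R56, 81T45, 16L60.}

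\section{Introduction}

A two-dimensional open-closed Topological Quantum Field Theory (TQFT) is a symmetric monoidal functor $Z\colon\Cob\to\Vect$ on the category of cobordisms between disjoint unions of circles and intervals. Such functors are classified by knowledgeable Frobenius algebras $(A,C,\imath,\imath^*)$, in which $A=Z(I)$ is a symmetric and $C=Z(S^1)$ a commutative Frobenius algebra~\cite{LP05}.

A state sum describes a TQFT locally. One fixes a finite-dimensional space $H$ and four tensors,
\begin{equation}\label{eq:four}
 t\colon H^{\otimes3}\to k,\qquad \gamma\in H\otimes H,\qquad \eta\in H,\qquad \omega\in\End(H).
\end{equation}
Given a triangulation $T$ of a cobordism $M$, one puts $t$ on the triangles, $\gamma$ on the interior edges, $\eta$ on the edges of the coloured (free) boundary, and one copy of $\omega$ next to each interior vertex. Contraction gives a linear map $Z_T(M)$ between tensor powers of $H$.

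Building on~\cite{BP,FHK}, Lauda and Pfeiffer~\cite[Theorem~4.7]{LP} took $H$ to be a strongly separable symmetric Frobenius algebra $A$, and $\omega$ to be multiplication by the inverse of its window element. They proved that the state sum yields the open-closed TQFT with $Z(I)=A$ and with $Z(S^1)$ the centre of $A$. They also listed examples beyond its reach: $M_p(k)$ and modular group algebras in characteristic $p$, and a theory in which $C$ is not the centre of $A$.

Later state sums with defects~\cite{DKR} or spin structures~\cite{BT,NR} still start from separable algebras. This is to be expected, since the oriented theories that extend to the point with values in algebras and bimodules are classified by separable symmetric Frobenius algebras~\cite{SP,HSV}. Three other developments are close to our subject. Bauer~\cite{Bauer} studies state sums of a more general shape and shows that some of them can emulate all others. Beck, Losev and Mnev~\cite{BLM} let the Pachner moves hold up to homotopy; their model that admits both moves on all surfaces depends on a conjecture. Carqueville and Montiel Montoya~\cite{CMM} extend Landau--Ginzburg models to the point with values in a bicategory of matrix factorizations, which shows that Jacobi algebras are local in that sense. We know of no earlier finite state sum for a TQFT whose algebra $C$ is not semisimple.

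In the present article, we show (Theorem~\ref{thm:main} below) that \emph{every} open-closed TQFT has a state sum, provided that $k$ is algebraically closed of characteristic other than $2$ and $3$. Given $Z$, we construct a finite-dimensional super vector space $H$, tensors~\eqref{eq:four}, and maps $i$ and $o$ that depend only on the triangulated source and target, such that
\begin{equation}\label{eq:intro}
 Z(M)=o\circ Z_T(M)\circ i
\end{equation}
for every cobordism $M$ and every triangulation $T$. In particular, every commutative Frobenius algebra occurs as the algebra of the circle, and every symmetric Frobenius algebra as that of the interval (Corollary~\ref{cor:all}). The notion of state sum remains a restrictive one: Theorem~\ref{thm:converse} lists all invariants of closed surfaces that it can produce in characteristic zero.

The construction in~\cite{LP} also has the form~\eqref{eq:intro}, but there the Pachner moves hold as identities between the tensors, and $i$ and $o$ split the idempotent of the cylinder. Such identities force semisimplicity~\cite{BP,FHK}, so we do not impose them. Our TQFT is a subquotient of $Z_T$ (Remark~\ref{rem:subquotient}) and is not defined as the image of the cylinder. We also treat only the target $\Vect$ over the fields named above, whereas~\cite{LP} allows any Abelian symmetric monoidal category.

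The proof rests on the observation that a theory whose algebra $C$ is local and not a field vanishes on all connected surfaces other than the sphere, the torus, the disc and the annulus. We construct state sums that are supported on just one of these four. They are all derived from one model, with nilpotent variables at the vertices and Clifford algebras on the triangles. Its ingredients come from the theory of matrix factorizations: the Koszul factorization of the diagonal~\cite{CM}, the Clifford multiplication on its fibres~\cite{Dy}, the insertion of homotopies under a residue~\cite{KL}, and the independence of such residues of the homotopies~\cite{Mu}. Its values are the known Landau--Ginzburg correlators~\cite{Va}, and we use an orbifold as in~\cite{Va2} to obtain a negative value on the torus. All the identities we need for this model are proved below.

The article is organized as follows. Section~\ref{sec:frob} contains the algebra, and Section~\ref{sec:cob} fixes our conventions for triangulations and correlators. In Section~\ref{sec:sum}, we construct the state sums and prove the main theorem. Section~\ref{sec:closed} classifies their values on closed surfaces.

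\section{Frobenius algebras}\label{sec:frob}

Throughout, $k$ is algebraically closed and $\operatorname{char}k\neq2,3$. For super vector spaces, permutations and tensor products of maps carry the Koszul signs, $[-,-]$ is the supercommutator, and $\str$ is the supertrace. By a \emph{local algebra} we mean a finite-dimensional commutative local $k$-algebra. Its homomorphism to $k$ is denoted by $\aug$.

\subsection{Knowledgeable Frobenius algebras}

Let $(A,\eps_A)$ be a symmetric Frobenius algebra in $\Vect$, possibly zero, with dual bases $e_j,e^j$. The element $\nu(a):=\sum_je^jae_j$ is central, and
\begin{equation}\label{eq:nu}
 \eps_A(\nu(a)b)=\tr(A\to A,\ x\mapsto axb)
\end{equation}
is symmetric in $a$ and $b$.

\begin{defn}[\cite{LP05}]
A \emph{knowledgeable Frobenius algebra} consists of such an $A$, a commutative Frobenius algebra $(C,\eps_C)$, a unital algebra homomorphism $\imath$ from $C$ to the centre of $A$, and a linear map $\imath^*\colon A\to C$, such that
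\[
 \eps_C(c\,\imath^*(a))=\eps_A(\imath(c)a)\qquad\text{and}\qquad \imath\circ\imath^*=\nu .
\]
\end{defn}

The second equation is the Cardy condition. The first one implies that $\imath^*$ is $C$-linear and that $\imath^*(ab)=\imath^*(ba)$. We write $h=\mu_C\Delta_C(1)$ for the handle element; it satisfies $\eps_C(hc)=\tr(C\to C,\ x\mapsto cx)$.

The primitive idempotents of $C$ and their images under $\imath$ decompose $(A,C,\imath,\imath^*)$ into a product of knowledgeable Frobenius algebras in which $C$ is local. These factors are of two kinds.

\begin{prop}\label{prop:local}
Let $(A,C,\imath,\imath^*)$ be a knowledgeable Frobenius algebra with $C$ local, and let $\m$ be the maximal ideal of $C$.
\begin{enumerate}
\item If $\m=0$, there is $\kappa\in k^\times$ with $\eps_C(1)=\kappa^2$ and $h=\kappa^{-2}$, such that either $A=0$, or $A\cong M_N(k)$ and $\imath^*=\kappa^{-1}\tr$.
\item If $\m\neq0$, then $h^2$, $h\,\imath^*(a)$ and $\imath^*(a)\imath^*(a')\imath^*(a'')$ vanish for all $a,a',a''\in A$. Moreover, $\eps_C(hc)=\dim C\cdot\aug(c)$, and there are finitely many representations $\rho$ of $A$ and integers $m_\rho$ such that
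\begin{equation}\label{eq:annulus}
 \eps_C(c\,\imath^*(a)\imath^*(b))=\aug(c)\sum_\rho m_\rho\tr\rho(a)\tr\rho(b).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose $\kappa$ with $\kappa^2=\eps_C(1)$. Then $h=\kappa^{-2}$, $\imath^*=\kappa^{-2}\eps_A$ and $\nu(a)=\kappa^{-2}\eps_A(a)1$. A non-zero ideal of $A$ contains some $a$ with $\eps_A(a)\neq0$. It therefore contains $\nu(a)$, and hence $1$. So if $A\neq0$, then $A\cong M_N(k)$ and $\eps_A=\kappa'\tr$ for some $\kappa'\in k^\times$. Now $\nu(a)=\kappa'^{-1}\tr(a)1$ gives $\kappa'^2=\kappa^2$, and we replace $\kappa$ by $\kappa'$.

(2) Elements of $\m$ are nilpotent, so $\eps_C(hc)=\dim C\cdot\aug(c)$. By the Cardy condition and~\eqref{eq:nu},
\[
 \eps_C(c\,\imath^*(a)\imath^*(b))=\tr(x\mapsto\imath(c)axb)=\aug(c)\tr(x\mapsto axb),
\]
where we have used that $\imath(\m)$ consists of central nilpotent elements. Since $\eps_C$ is non-degenerate, $h$ and $\imath^*(a)\imath^*(b)$ annihilate $\m$. A unit cannot do so. Hence $h$ and $\imath^*(a)^2$ lie in $\m$, and so does $\imath^*(a)$. This proves that the three products vanish.

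Let $\chi_j$ be the characters of the simple $A$-modules $S_j$. A composition series of the bimodule $A$ gives $\tr(x\mapsto axb)=\sum c_{jl}\chi_j(a)\chi_l(b)$ with integers $c_{jl}$. The left-hand side is symmetric and the $\chi_j$ are linearly independent. So $c_{jl}=c_{lj}$ in $k$, and we may choose the integer matrix $(c_{jl})$ to be symmetric. Polarization now gives~\eqref{eq:annulus}, with $\rho$ ranging over the $S_j$ and the $S_j\oplus S_l$.
\end{proof}

\subsection{Traces}

The map $\imath^*$ need not be a combination of characters of $A$. On words, however, it can be expressed through traces of matrices with nilpotent parameters.

\begin{lem}\label{lem:trace}
Let $A$ be a finite-dimensional algebra, and let $\varphi\colon A\to C$ be a linear map to a vector space with $\varphi(ab)=\varphi(ba)$. There are an algebra $R=k[x]/(x^L)$ and finitely many linear maps $\rho_j\colon A\to M_{N_j}(R)$ and $\phi_j\colon R\to C$ such that, for all $m\geq1$,
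\[
 \varphi(a_1\cdots a_m)=\sum_j\phi_j\bigl(\tr(\rho_j(a_1)\cdots\rho_j(a_m))\bigr).
\]
\end{lem}

\begin{proof}
By Gabriel's theorem~\cite[Chapter~II]{ASS}, $A$ is Morita equivalent to $A_0=k\Gamma/I$, where $\Gamma$ is a finite quiver and $I$ contains all paths of length at least $L$. Thus $A=eM_d(A_0)e$ for a full idempotent $e$. By Morita invariance of $A/[A,A]$, we have $\varphi=\varphi_0\circ\Tr$ for a map $\varphi_0\colon A_0\to C$ that vanishes on commutators. Let $\psi$ be its pullback to $k\Gamma$, and lift the inclusion $A\subseteq M_d(A_0)$ to a linear map $s\colon A\to M_d(k\Gamma)$. Then
\[
 \varphi(a_1\cdots a_m)=\psi\bigl(\Tr(s(a_1)\cdots s(a_m))\bigr).
\]
It suffices to write $\psi=\sum_j\phi_j\circ\tr\circ\pi_j$ with algebra homomorphisms $\pi_j$ from $k\Gamma$ to matrix algebras over $R$, for we can then take $\rho_j=M_d(\pi_j)\circ s$.

The map $\psi$ vanishes on paths that are not closed or have length at least $L$, and it is invariant under rotation of closed paths. Take one representative $p=b_1\cdots b_l$ of each rotation class of closed paths of length $1\leq l<L$ that are not proper powers. With indices in $\Z/l$, define $\pi_p\colon k\Gamma\to M_l(R)$ on vertices $v$ and arrows $b$ by
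\[
 \pi_p(v)=\sum_{j\colon b_j\text{ starts at }v}E_{jj},\qquad \pi_p(b)=x\sum_{j\colon b_j=b}E_{j,j+1}.
\]
The $l$ rotations of $p$ are distinct. Therefore a path of positive length has trace $x^{ml}$ if it is a rotation of $p^m$, and trace zero otherwise. Put $\phi_p(x^{ml})=\psi(p^m)$ for $m\geq1$, and let $\phi_p$ vanish on the other powers of $x$, including $1$. Then $\sum_p\phi_p\circ\tr\circ\pi_p$ agrees with $\psi$ on paths of positive length and vanishes on vertices. The one-dimensional representations $\pi_v$ at the vertices, with $\phi_v(1)=\psi(v)$, supply the remaining terms.
\end{proof}

\subsection{A family of Clifford algebras}\label{sec:clifford}

Fix a positive multiple $n$ of $4$ and an integer $r\geq3$ that is invertible in $k$. Let $B$ be the exterior algebra on odd generators $\theta_1,\dots,\theta_n$, with odd derivations $\partial_i=\partial/\partial\theta_i$. Let $\eps\colon B\to k$ be the coefficient of $\Theta=\theta_1\cdots\theta_n$, and put
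\[
 \gamma_B=\prod_{i=1}^n(\theta_i\otimes1-1\otimes\theta_i)\in B\otimes B .
\]
This element is even and symmetric. Because $4$ divides $n$,
\begin{equation}\label{eq:cut}
 \partial_1\cdots\partial_n(b)=\eps(b)1\qquad\text{and}\qquad(\partial_1\cdots\partial_n\otimes\id)\gamma_B=1\otimes1 .
\end{equation}

For scalars or polynomials $q=(q_1,\dots,q_n)$, let $\Cl(q)$ be the superalgebra on anticommuting odd generators $\theta_i$ with $\theta_i^2=q_i$. We identify it with $B$ by means of ordered monomials, extending scalars where necessary. The $\partial_i$ are derivations of $\Cl(q)$, and
\begin{equation}\label{eq:LR}
 \theta_ib=\theta_i\wedge b+q_i\partial_ib,\qquad(-1)^{|b|}b\theta_i=\theta_i\wedge b-q_i\partial_ib .
\end{equation}
Since $\eps\partial_i=0$, it follows that $\eps$ vanishes on supercommutators. The pairing $\eps(bb')$ does not depend on $q$. Its inverse is $\gamma_B$, because $(b\otimes1)\gamma_B=(1\otimes b)\gamma_B$ in the exterior algebra and $(\eps\otimes\id)\gamma_B=1$. So $\Cl(q)$ is a symmetric Frobenius superalgebra for every $q$.

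Let $w(x)=x^r/r$. Its divided differences
\[
 w[x,x']=\frac{w(x)-w(x')}{x-x'},\qquad w[x,x',x'']=\frac{w[x,x']-w[x,x'']}{x'-x''}
\]
are symmetric polynomials. For $n$-tuples of variables $y,y',y''$, define
\begin{gather*}
 q_i(y,y',y'')=w[y_i,y_i',y_i''],\qquad
 d(y,y')=\sum_i\bigl((y_i-y_i')\,\theta_i\wedge{}+w[y_i,y_i']\,\partial_i\bigr),\\
 \lambda_i(y,y')=\theta_i\wedge{}+w[y_i,y_i,y_i']\,\partial_i,\qquad\Lambda(y,y')=\lambda_1(y,y')\cdots\lambda_n(y,y').
\end{gather*}
Directly from these definitions,
\begin{equation}\label{eq:homotopies}
 [d(y,y'),\partial_i]=y_i-y_i'\qquad\text{and}\qquad[d(y,y'),\lambda_i(y,y')]=y_i^{r-1}.
\end{equation}

\begin{lem}\label{lem:closed}
\begin{enumerate}
\item The operator $d(y,y')\otimes\id+\id\otimes d(y',y)$ annihilates $\gamma_B$.
\item The trilinear form $\eps(b_0b_1b_2)$ of $\Cl(q(y,y',y''))$ vanishes on the image of
\[
 d(y,y')\otimes\id\otimes\id+\id\otimes d(y',y'')\otimes\id+\id\otimes\id\otimes d(y'',y).
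\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both exterior multiplication by $\theta_i\otimes1-1\otimes\theta_i$ and the derivation $\partial_i\otimes\id+\id\otimes\partial_i$ annihilate $\gamma_B$.

(2) Put $c_i=w[y_i,y_i']-(y_i+y_i')\,w[y_i,y_i',y_i'']$. By the definition of the second divided difference, $c_i$ is symmetric in all three variables. By~\eqref{eq:LR}, we have in $\Cl(q(y,y',y''))$
\[
 d(y,y')b=\sum_i\bigl(y_i\theta_ib-(-1)^{|b|}y_i'\,b\theta_i+c_i\partial_ib\bigr),
\]
and the analogous formulas for $d(y',y'')$ and $d(y'',y)$ have the same $c_i$. The terms telescope to
$\sum_i\bigl(y_i\,\eps([\theta_i,b_0b_1b_2])+c_i\,\eps\partial_i(b_0b_1b_2)\bigr)=0$.
\end{proof}

Let $\zeta=(\zeta_1,\dots,\zeta_n)$ be a tuple of $r$-th roots of unity with product $1$. Write $\zeta y=(\zeta_iy_i)_i$, and let $U_\zeta$ be the automorphism $\theta_i\mapsto\zeta_i\theta_i$ of $B$. It preserves $\eps$ and $\gamma_B$. Homogeneity of the divided differences gives
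\begin{equation}\label{eq:covariance}
\begin{gathered}
 d(\zeta y,\zeta y')=U_\zeta\, d(y,y')\,U_\zeta^{-1},\qquad\Lambda(\zeta y,\zeta y')=U_\zeta\,\Lambda(y,y')\,U_\zeta^{-1},\\
 U_\zeta\colon\Cl(q(y,y',y''))\xrightarrow{\ \cong\ }\Cl(q(\zeta y,\zeta y',\zeta y''))\quad\text{as algebras.}
\end{gathered}
\end{equation}

\section{Open-closed cobordisms}\label{sec:cob}

\subsection{Triangulated surfaces}

A \emph{triangulated surface} is obtained from finitely many oriented triangles by gluing some of their sides in pairs, reversing orientation. Simplicial triangulations are a special case. Every side has an initial and a terminal vertex, which may coincide. An interior edge is a pair $\{s,\bar s\}$ of glued sides, and a boundary edge is an unglued side. We write $V,E,F$ for the numbers of vertices, edges and triangles, and $\chi=V-E+F$.

A \emph{marking} chooses, for each interior vertex $v$, one side with initial vertex $v$. It records where the vertex weight is inserted. A \emph{labelling} by two vector spaces $(P,P')$ assigns an element $c_v\in P$ to each interior vertex and an element $a_e\in P'$ to each boundary edge.

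The boundary of an open-closed cobordism $M$ consists of the \emph{black} part, which is the source and the target, and the \emph{coloured} part. The two meet in the corners. As in~\cite{LP}, the corners are required to be vertices of the triangulation. A marking of $M$ chooses a side with initial vertex $v$ for each interior vertex $v$, and also for each vertex $v$ of the target that is not a corner. Markings are then inherited under gluing.

\subsection{Correlators}

Let $Z$ be the TQFT of $(A,C,\imath,\imath^*)$, and let $\Sigma$ be a connected triangulated surface of genus $g$ labelled by $(C,A)$. For a boundary circle $b$, let $a_b$ be the product of its labels in the order of the boundary orientation. The \emph{correlator} of $\Sigma$ is
\begin{equation}\label{eq:correlator}
 \mathcal F(\Sigma)=\eps_C\Bigl(h^g\prod_vc_v\prod_b\imath^*(a_b)\Bigr).
\end{equation}
It does not depend on where the products $a_b$ start, and it is additive under products of knowledgeable Frobenius algebras. We choose the orientation conventions so that a disc with three incoming intervals, taken in this order, has the value $\eps_A(a_0a_1a_2)$.

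Correlators determine $Z$ in the following way. Let $M$ be a connected cobordism. Insert elements of $A$ and $C$ at its source, and pair its target with elements of $A$ and $C$ by the Frobenius forms. The resulting matrix element of $Z(M)$ is $\mathcal F(\widehat M)$. Here $\widehat M$ arises from $M$ by capping each black circle with a disc that contains one vertex with the given label, and by turning each black interval into one boundary edge with the given label. All other labels are $1$.

Indeed, the pairings make all black components incoming. By~\cite[Section~3]{LP05}, such a cobordism is determined up to equivalence by its genus, its number of entirely coloured boundary circles, and the cyclic arrangement of the intervals on the remaining boundary. The composite of generators written in~\eqref{eq:correlator} has the same invariants.

\section{State sum construction}\label{sec:sum}

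We first outline the construction. It is convenient to let the tensors $\omega$ and $\eta$ depend linearly on labels, and to look for a state sum whose value on every connected labelled surface is the correlator~\eqref{eq:correlator}. State sums can be added, multiplied, and pulled back from the double of a surface. Starting from the Clifford algebras of Section~\ref{sec:clifford}, we use these operations to produce state sums that vanish except on spheres, on tori, on discs, or on annuli. Proposition~\ref{prop:local} and Lemma~\ref{lem:trace} then tell us how to combine them.

\subsection{Defining the state sum}

\begin{defn}\label{def:datum}
A \emph{state sum datum} labelled by $(P,P')$ consists of a finite-dimensional super vector space $H$, an even symmetric element $\gamma\in H\otimes H$, an even cyclically invariant form $t\colon H^{\otimes3}\to k$, and linear maps $\omega\colon P\to\End(H)_{\rm even}$ and $\eta\colon P'\to H_{\rm even}$. The datum is \emph{closed} if $\eta=0$. It is \emph{unlabelled} if $P=P'=k$ and all labels are taken to be $1$.

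Given a marked and labelled triangulated surface, take one copy of $H$ for each side. The \emph{amplitude} of the surface is
\begin{equation}\label{eq:amplitude}
 \Bigl(\bigotimes_{\text{triangles}}t\Bigr)\circ\Bigl(\prod_v\omega(c_v)\Bigr)
 \Bigl(\bigotimes_{\text{interior edges}}\gamma\ \otimes\bigotimes_{\text{boundary edges}}\eta(a_e)\Bigr)\in k,
\end{equation}
where $\omega(c_v)$ acts on the side marked by $v$ and the permutation of the factors is suppressed.
\end{defn}

Now let $M$ be a cobordism with a marked triangulation $T$ that has $m_1$ edges in the source and $m_2$ edges in the target. An unlabelled datum defines
\[
 Z_T(M)\colon H^{\otimes m_1}\to H^{\otimes m_2}
\]
by the same formula. The coloured edges carry $\eta$, the sides in the source are inputs, and each edge of the target carries $\gamma$ with one leg as an output. This is the rule of~\cite[Definition~4.1]{LP}. By construction, $Z_T$ takes gluing to composition and disjoint union to the tensor product.

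\subsection{Operations on state sums}

The direct sum of two data with the same label spaces adds the amplitudes of connected surfaces. The tensor product of two data multiplies amplitudes, and its label spaces are the tensor products of the given ones. Labels can also be pulled back along linear maps. For example, an unlabelled closed datum can be labelled by a local algebra through $\aug$.

\begin{exa}\label{ex:matrix}
For $\kappa\in k^\times$, let $\mathrm{Mat}(N,\kappa)$ be the datum labelled by $(k,M_N(k))$ with
\[
 H=M_N(k),\quad\gamma=\kappa^{-1}\sum E_{ij}\otimes E_{ji},\quad t(b_0,b_1,b_2)=\kappa\tr(b_0b_1b_2),\quad\omega(1)b=\kappa E_{11}b,
\]
and $\eta=\id$. A closed index line runs around each interior vertex and along each boundary circle. The boundary has as many edges as vertices, so the amplitude is $\kappa^\chi\prod_vc_v\prod_b\tr(a_b)$.
\end{exa}

The next lemma allows variables that are shared by all triangles at a vertex, although the number of these triangles is unbounded.

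\begin{lem}\label{lem:vertex}
Let $J$ be a commutative Frobenius algebra with counit $\Res$, and let $H_0$ and $\gamma_0$ be as in Definition~\ref{def:datum}. Let $t_0\colon H_0^{\otimes3}\to J^{\otimes3}$ be even and commute with cyclic permutations, and let $\omega_0\colon P\to\End(H_0)_{\rm even}\otimes J\otimes J$ be linear. Attach the factors $J$ of $t_0$ to the initial vertices of the three sides, and those of $\omega_0$ to the initial and the terminal vertex of the marked side. On a closed surface, form the contraction~\eqref{eq:amplitude}, multiply the factors at each vertex, and apply $\Res$ at each vertex. The resulting numbers are the amplitudes of a closed datum.
\end{lem}

\begin{proof}
Put $H=J\otimes H_0\otimes J^*$, where $J$ belongs to the initial and $J^*$ to the terminal vertex of a side. Let $\gamma$ be $\gamma_0$ tensored with the canonical element of $J\otimes J^*$ at each end of the edge. Let $t$ be $t_0$ followed, at each corner, by the evaluation of the $J^*$ of the side ending there on the product of the coefficient of $t_0$ and the $J$ of the side starting there. Let $\omega$ be $\omega_0$, with its coefficients acting by multiplication on $J$ and by its transpose on $J^*$, followed by $x\mapsto\Res(x)1$ on $J$.

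The contraction around a vertex is the trace over $J$ of a composite of multiplication operators and exactly one copy of $x\mapsto\Res(x)1$. This trace is $\Res$ of the product of the multipliers.
\end{proof}

The \emph{double} $D\Sigma$ is obtained by gluing $\Sigma$ to its mirror image along the boundary. If $\Sigma$ is closed, it is the disjoint union of the two.

\begin{lem}\label{lem:double}
Given a closed datum labelled by an algebra $P$, there is a datum labelled by $(P,P)$ whose amplitude on $\Sigma$ is the given amplitude on $D\Sigma$, for some marking and the following labels. Interior vertices of $\Sigma$ keep their labels, their mirror images have label $1$, and a boundary vertex has the label of the boundary edge that starts there.
\end{lem}

\begin{proof}
Take the space $H\otimes H\otimes k^2$. The first two factors belong to a side and to its mirror image, and the basis $u_0,u_1$ of $k^2$ records whether the side is marked. An interior edge carries $\gamma$ on both sheets, and $u_0$ on both of its sides. The vertex operator for the label $c$ is $\omega(c)\otimes\id\otimes\sigma$, where $\sigma u_0=u_1$ and $\sigma u_1=0$. The boundary vector for the label $a$ is $(\omega(a)\otimes\id)\gamma\otimes u_0$.

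The trilinear form is $t$ on the triangle times $t$ on the mirror triangle, with one modification. For each side in the state $u_1$, we first apply $\omega(1)$ to the side of the mirror triangle that starts at the mirror image of its initial corner. This form is even and cyclically invariant. The total contraction is~\eqref{eq:amplitude} for $D\Sigma$, with exactly one mark for each vertex.
\end{proof}

\subsection{Landau--Ginzburg state sums}

Let $n$ and $r$ be as in Section~\ref{sec:clifford}. Let
\[
 J=k[y_1,\dots,y_n]/(y_1^{r-1},\dots,y_n^{r-1}),
\]
and let $\Res\colon J\to k$ be the coefficient of $\prod_iy_i^{r-2}$. Let $G$ be a group of tuples $\zeta$ of $r$-th roots of unity with product $1$. Its order is invertible in $k$.

\begin{defn}\label{def:LG}
The closed datum $\mathrm{LG}(n,r,G)$, labelled by $J$, is obtained by Lemma~\ref{lem:vertex} from the following tensors on $H_0=\bigoplus_{\zeta\in G}B_\zeta$, where each $B_\zeta$ is a copy of $B$.
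\begin{enumerate}
\item The element $\gamma_0$ has the components $(\id\otimes U_\zeta^{-1})\gamma_B\in B_\zeta\otimes B_{\zeta^{-1}}$.
\item On $B_\zeta\otimes B_{\zeta'}\otimes B_{\zeta''}$, the form $t_0$ is zero unless $\zeta\zeta'\zeta''=1$. In that case it is
\[
 \eps(b_0\cdot U_\zeta b_1\cdot U_{\zeta\zeta'}b_2),\quad\text{computed in }\Cl(q(y,\zeta y',\zeta\zeta'y'')),
\]
where $y,y',y''$ are the variables at the initial vertices of the three sides.
\item On $B_\zeta$, we put $\omega_0(f)=|G|^{-1}f(y)\,\Lambda(y,\zeta y')$.
\end{enumerate}
\end{defn}

The symmetry of $\gamma_0$ and the cyclic invariance of $t_0$ follow from~\eqref{eq:covariance} and from the invariance of $\gamma_B$ and $\eps$.

Fix a connected closed marked surface $\Sigma$. Its amplitude is a sum over the $G$-valued simplicial $1$-cocycles $(\zeta_s)$. To describe one term, let $\mathcal O=k[y_{v,i}]$ be the polynomial ring with $n$ variables for each vertex, and let $X=\mathcal O\otimes\bigotimes_sB$, where $s$ runs over all sides. Let $\xi\in X$ be the product of the edge tensors, and let $\tau\colon X\to\mathcal O$ be the product of the triangle tensors and of polynomials representing the labels $f_v$. The term is $|G|^{-V}$ times the coefficient of $\prod y_{v,i}^{r-2}$ in
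\begin{equation}\label{eq:term}
 \tau\Bigl(\prod_v\Lambda_v\ \xi\Bigr),
\end{equation}
where $\Lambda_v$ is the operator $\Lambda$ on the side marked by $v$. Let $d$ be the sum over all sides $s\colon u\to v$ of $d(y_u,\zeta_sy_v)$, acting on the factor $s$. Lemma~\ref{lem:closed} and~\eqref{eq:covariance} give
\begin{equation}\label{eq:cycle}
 d\xi=0\qquad\text{and}\qquad\tau d=0 .
\end{equation}

\subsection{Independence of the triangulation}

We use the Grothendieck residue $\Res[f/p_1,\dots,p_N]$ for homogeneous polynomials $p_j\in k[x_1,\dots,x_N]$ whose only common zero is the origin. We call such a sequence \emph{admissible}. The following properties are standard~\cite[III.9]{Ha}. The residue is linear in $f$ and vanishes on the ideal $(p_1,\dots,p_N)$. If $p_j'=\sum_la_{jl}p_l$ is also admissible, then $\Res[f/p]=\Res[f\det(a)/p']$. If $p_j=x_j^{m_j}$, the residue is the coefficient of $\prod x_j^{m_j-1}$. Finally, it is invariant under linear changes of variables of determinant one.

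The next lemma is a variant of the independence statement in~\cite{Mu}.

\begin{lem}\label{lem:exchange}
Let $X$ be a $\Z/2$-graded module over $k[x_1,\dots,x_N]$, and let $d$, $\xi$, $\tau$ satisfy~\eqref{eq:cycle}. Let $p_1,\dots,p_N$ be admissible, and let $\sigma_j$ be odd module endomorphisms with $[d,\sigma_j]=p_j$. Then
\[
 \Res[\tau(\sigma_1\cdots\sigma_N\xi)/p_1,\dots,p_N]
\]
does not change if one pair $(p_j,\sigma_j)$ is replaced by a pair $(p_j',\sigma_j')$ with $[d,\sigma_j']=p_j'$, provided that the new sequence is admissible.
\end{lem}

\begin{proof}
Put $\tau'=\tau\sigma_1\cdots\sigma_{j-1}$ and $\xi'=\sigma_{j+1}\cdots\sigma_N\xi$. Modulo the $p_l$ with $l\neq j$, we have $\tau'd\equiv0$ and $d\xi'\equiv0$. Moving $d$ to the left and to the right therefore gives
\[
 p_j\,\tau'\sigma_j'\xi'\equiv\tau'\sigma_j\,d\,\sigma_j'\xi'\equiv p_j'\,\tau'\sigma_j\xi' .
\]
Now write both residues with $p_jp_j'$ as their $j$-th denominator.
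\end{proof}

We apply the lemma to~\eqref{eq:term}. By~\eqref{eq:homotopies}, the coefficient we want is a residue of this form, with the pairs $(y_{v,i}^{r-1},\lambda_i)$. Choose a spanning tree of the $1$-skeleton with root $v_0$, and suppose that the cocycle is trivial on the tree. For each $v\neq v_0$, let $s_v$ be the side of a tree edge that leads from $v$ to its parent $v^+$. One at a time, replace the pairs of $v$ by
\begin{equation}\label{eq:tree}
 (y_{v,i}-y_{v^+,i},\ \partial_i\text{ on }s_v).
\end{equation}
All intermediate sequences are admissible. The replacement has two effects. The new denominators set all $y_v$ equal to a single tuple $y$, leaving a residue in $y$. And by~\eqref{eq:cut}, the tensor $\gamma_B$ on each tree edge is replaced by $1\otimes1$.

\begin{prop}\label{prop:LG}
On every connected closed marked surface of genus $g$, the amplitude of $\mathrm{LG}(n,r,1)$ is
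\[
 \Res\Bigl(\mathrm{Hess}^g\prod_vf_v\Bigr),\qquad\mathrm{Hess}=(r-1)^n\prod_iy_i^{r-2}.
\]
That is, it is $\Res(\prod f_v)$ for $g=0$, it is $(r-1)^n\prod\aug(f_v)$ for $g=1$, and it is zero for $g\geq2$.
\end{prop}

\begin{proof}
After the replacement~\eqref{eq:tree}, all triangles carry the same algebra $\Cl(q)$, with $q_i=w[y_i,y_i,y_i]=\frac{r-1}2y_i^{r-2}$. By~\eqref{eq:LR}, the remaining operator $\Lambda_{v_0}$ is left multiplication by $\Theta$. So we must evaluate in $\Cl(q)$ the dual ribbon graph, from which the edges that cross the tree have been deleted, with one insertion of $\Theta$. This graph has $F$ vertices, $E-V+1$ edges and a single boundary component. Its value is a polynomial in $q$, which we may compute for $q\in(k^\times)^n$.

In that case $\Cl(q)\cong\End(S)$ for a super vector space $S$ of total dimension $2^{n/2}$, and $\eps=\kappa\str$ for some $\kappa$. The element $\Theta$ anticommutes with all $\theta_i$, and $\Theta^2=\prod q_i$. Hence $\Theta$ is $x$ times the parity operator of $S$, where $x^2=\prod q_i$. From $1=\eps(\Theta)=\kappa x2^{n/2}$ we obtain $\kappa^{-2}=\prod_i2q_i$.

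Write $\End(S)=S\otimes S^*$. Each vertex of the graph contributes $\kappa$, each edge contributes $\kappa^{-1}$, and the single closed $S$-line contributes $\str\Theta=\kappa^{-1}$. The value is
\[
 \kappa^{F-(E-V+1)-1}=\kappa^{-2g}=\Bigl(\prod_i2q_i\Bigr)^g .
\]
Substituting for $q_i$ gives $\mathrm{Hess}^g$. Finally, $\mathrm{Hess}^2=0$ in $J$ because $r\geq3$.
\end{proof}

These values on the torus come from positive integers. In order to subtract them, we need a non-trivial group $G$.

\begin{prop}\label{prop:orbifold}
Let $G=\{(\zeta_1,\zeta_2,\zeta_3,1)\colon\zeta_i^4=1,\ \zeta_1\zeta_2\zeta_3=1\}$. With all labels equal to $1$, the amplitude of $\mathrm{LG}(4,4,G)$ on every marked triangulated torus is $-9$.
\end{prop}

\begin{proof}
Cohomologous cocycles contribute equally. To see this, given $(\zeta_v)\in G^V$, substitute $y_v\mapsto\zeta_vy_v$ and apply $U_{\zeta_v}$ to every side starting at $v$. Then use~\eqref{eq:covariance} and the $G$-invariance of $\Res$. Each class contains $|G|^{V-1}$ cocycles, exactly one of which is trivial on the tree. The amplitude is thus $|G|^{-1}$ times the sum, over the latter cocycles, of the residues of~\eqref{eq:term}.

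Choose a spanning tree of the dual graph that does not cross the primal tree. Two edges are left over. Gluing the triangles along the dual tree gives a polygon whose sides, apart from those of the primal tree, are $s_1,s_2,\bar s_1,\bar s_2$ in this cyclic order. The cocycles in question correspond bijectively to the pairs $(\alpha,\beta)=(\zeta_{s_1},\zeta_{s_2})\in G^2$.

Make the replacement~\eqref{eq:tree}. Then use Lemma~\ref{lem:exchange} to replace the $i$-th pair of the root as follows.
\begin{itemize}
\item If $\alpha_i\neq1$, use $\partial_i$ on $s_1$. The denominator becomes $(1-\alpha_i)y_i$.
\item If $\alpha_i=1\neq\beta_i$, use $\partial_i$ on $s_2$. The denominator becomes $(1-\beta_i)y_i$.
\item If $\alpha_i=\beta_i=1$, use $\lambda_i$ on $s_1$. The denominator is $y_i^{r-1}$.
\end{itemize}
Call these operators $\sigma_i$. In the first two cases the residue sets $y_i=0$, so $q_i=0$ on all triangles. In the third case the $i$-th component of the cocycle is trivial, so $q_i=\frac{r-1}2y_i^{r-2}$ on all triangles. Thus all triangles again carry one algebra $\Cl(q)$, on which the $U_{\zeta_s}$ act by automorphisms that preserve $\eps$.

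We can therefore contract along the dual tree by associativity. The polygon receives the form $\eps(b_1\cdot U_\alpha b_2\cdot U_{\alpha\beta}b_3\cdot U_\beta b_4)$. We absorb into it the factors $U_\alpha^{-1}$ and $U_\beta^{-1}$ of the two edge tensors. The numerator of the residue is then
\[
 \eps(b_1\cdot U_\alpha b_2\cdot U_\beta b_3\cdot b_4)\quad\text{evaluated on}\quad\sigma_1\cdots\sigma_n\bigl((\gamma_B)_{13}(\gamma_B)_{24}\bigr).
\]
Write $\theta_{i1},\dots,\theta_{i4}$ for the copies of $\theta_i$ in $B^{\otimes4}$. Since $4$ divides $n$, we have $(\gamma_B)_{13}(\gamma_B)_{24}=\xi_1\cdots\xi_n$ with the even elements
\[
 \xi_i=(\theta_{i1}-\theta_{i3})(\theta_{i2}-\theta_{i4}),
\]
and so $\sigma_1\cdots\sigma_n(\xi_1\cdots\xi_n)=(\sigma_1\xi_1)\cdots(\sigma_n\xi_n)$. As $\Cl(q)$ is the tensor product of the superalgebras $\Cl(q_i)$, the numerator is a product of one factor for each $i$. In the three cases, $\sigma_i\xi_i$ is
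\[
 \theta_{i2}-\theta_{i4},\qquad\theta_{i3}-\theta_{i1},\qquad\theta_{i1}\theta_{i2}\theta_{i3}+\theta_{i1}\theta_{i3}\theta_{i4}+q_i(\theta_{i2}-\theta_{i4}),
\]
and the factor is $\alpha_i-1$, $\beta_i-1$ and $2q_i$, respectively. The corresponding residues are $-1$, $-1$ and $r-1=3$.

The index $i=4$ always contributes $3$. Among the $256$ pairs $(\alpha,\beta)$, there is one for which $(\alpha_i,\beta_i)=(1,1)$ for all of $i=1,2,3$. There are $45$ for which this holds for exactly one of these indices, and $210$ for which it holds for none. The amplitude is $\frac3{16}(27+45\cdot3-210)=-9$.
\end{proof}

\subsection{Spheres, tori, discs and annuli}

\begin{prop}\label{prop:blocks}
Let $m\in\Z$, let $R$ be a local algebra, and let $\phi\colon R\to k$ be linear. There are data with the following amplitudes, for all triangulations and markings. Each of them has amplitude zero on all other connected surfaces.
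\begin{center}
\begin{tabular}{llll}
datum & labels & surface & amplitude\\ \hline
$\mathrm{Tor}(m)$ & none & torus & $m$\\
$\mathrm{Sph}(R,\phi)$ & $R$ & sphere & $\phi(\prod_vc_v)$\\
$\mathrm{Ann}(m)$ & none & annulus & $m$\\
$\mathrm{Disc}(R,\phi)$ & $(R,R)$ & disc & $\phi(\prod_vc_v\prod_ea_e)$
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
\emph{Tori.} Set all labels to $1$, and note that $\Res(1)=0$. By Proposition~\ref{prop:LG}, the data $\mathrm{LG}(4,3,1)$ and $\mathrm{LG}(4,4,1)$ serve as $\mathrm{Tor}(16)$ and $\mathrm{Tor}(81)$. The tensor product of the first with the datum of Proposition~\ref{prop:orbifold} is $\mathrm{Tor}(-144)$. The numbers $16$, $81$ and $-144$ generate $\Z$ as an additive monoid, so direct sums give every $\mathrm{Tor}(m)$.

\emph{Spheres.} For $n$ large and $r$ a large power of $2$, there is a surjective algebra homomorphism $\pi\colon J\to R$. We turn labels in $R$ into labels in $J$ by a linear section of $\pi$. Since $J$ is Frobenius, $\phi\pi(f)=\Res(zf)$ for some $z\in J$. Every element of $J$ is a sum of two units, and every unit has a twelfth root by Hensel's lemma. So we can write $z=u_1^{12}+u_2^{12}$ with units $u_1,u_2$.

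For a unit $u$, modify Definition~\ref{def:LG} with $G=1$ by multiplying $t_0$ by $u^{-1}$ at each corner and $\omega_0$ by $u^6$ at the initial vertex. In Proposition~\ref{prop:LG}, this inserts $u^{6V-3F}=u^{6\chi}$. The direct sum of the modified data for $u_1$ and $u_2$ has amplitude $\phi(\prod c_v)$ on spheres, $2(r-1)^n\prod\aug(c_v)$ on tori, and zero in higher genus. Add $\mathrm{Tor}(-2(r-1)^n)$, labelled through $\aug$.

\emph{Annuli and discs.} The double of a connected surface with non-empty boundary is connected. It is a sphere exactly for the disc, and a torus exactly for the annulus. Apply Lemma~\ref{lem:double} to $\mathrm{Tor}(m)$. The result has amplitude $m$ on annuli, $m^2$ on tori, and zero otherwise; add $\mathrm{Tor}(-m^2)$. Applied to $\mathrm{Sph}(R,\phi)$, the lemma gives the required amplitude on discs, $\phi(1)\phi(\prod c_v)$ on spheres, and zero otherwise; add $\mathrm{Sph}(R,-\phi(1)\phi)$.
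\end{proof}

\subsection{Open-closed Topological Quantum Field Theories}

\begin{prop}\label{prop:correlators}
For every knowledgeable Frobenius algebra $(A,C,\imath,\imath^*)$, there is a datum labelled by $(C,A)$ whose amplitude on every connected marked and labelled surface $\Sigma$ is $\mathcal F(\Sigma)$.
\end{prop}

\begin{proof}
Correlators are additive under products and amplitudes under direct sums, so we may assume that $C$ is local. In case~(1) of Proposition~\ref{prop:local}, the correlator is $\kappa^\chi\prod_vc_v\prod_b\tr(a_b)$, and we use $\mathrm{Mat}(N,\kappa)$. If $A=0$, we take $N=1$ and set $\eta=0$.

In case~(2), the correlator vanishes except on four surfaces. We take the direct sum of the following data.
\begin{itemize}
\item For the sphere, $\mathrm{Sph}(C,\eps_C)$.
\item For the torus, $\mathrm{Tor}(\dim C)$, labelled through $\aug$.
\item For the annulus, the data $\mathrm{Ann}(m_\rho)\otimes\mathrm{Mat}(\dim\rho,1)$, with vertex labels $\aug(c)$ and edge labels $\rho(a)$. By~\eqref{eq:annulus}, their amplitudes add up to the correlator.
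\item For the disc, apply Lemma~\ref{lem:trace} to $\varphi=\imath^*$. Define $\phi_j'$ on the local algebra $C\otimes R$ by $\phi_j'(c\otimes z)=\eps_C(c\,\phi_j(z))$. Take the data $\mathrm{Disc}(C\otimes R,\phi_j')\otimes\mathrm{Mat}(N_j,1)$, with vertex labels $c\otimes1$ and edge labels $1\otimes\rho_j(a)\in C\otimes M_{N_j}(R)$. Consider a disc whose vertex labels have product $c$ and whose edge labels are $a_1,\dots,a_m$. The amplitudes add up to
\[
 \sum_j\eps_C\bigl(c\,\phi_j(\tr(\rho_j(a_1)\cdots\rho_j(a_m)))\bigr)=\eps_C(c\,\imath^*(a_1\cdots a_m)).\qedhere
\]
\end{itemize}
\end{proof}

\begin{thm}\label{thm:main}
Let $k$ be algebraically closed of characteristic other than $2$ and $3$. Let $Z\colon\Cob\to\Vect$ be any open-closed TQFT, with $A=Z(I)$ and $C=Z(S^1)$. Then there are an unlabelled state sum datum $(H,\gamma,t,\omega,\eta)$ and, for every $\ell\geq1$, even linear maps
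\[
 i^I_\ell\colon A\to H^{\otimes\ell},\quad o^I_\ell\colon H^{\otimes\ell}\to A,\quad i^{S^1}_\ell\colon C\to H^{\otimes\ell},\quad o^{S^1}_\ell\colon H^{\otimes\ell}\to C,
\]
such that
\[
 Z(M)=o\circ Z_T(M)\circ i
\]
for every open-closed cobordism $M$ and every marked triangulation $T$ of $M$. Here $i$ and $o$ are the tensor products of these maps over the components of the source and of the target, $\ell$ being the number of edges of the component. In particular, the right-hand side depends neither on the triangulation nor on the marking.
\end{thm}

\begin{proof}
Take the datum of Proposition~\ref{prop:correlators}, and let the unlabelled datum have the tensors $\omega(1_C)$ and $\eta(1_A)$.

To a black circle with $\ell$ edges, associate a \emph{cap}: the cone over that circle, with a label $c\in C$ at the apex. For a black interval with $\ell$ edges, first join its two ends by an extra edge with a label $a\in A$, and then take the cone. In this case the apex has label $1$. Orient each cap so that it can be glued to the component in question, and fix a mark for its apex.

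For a component of the source, also fix marks in the cap for the black vertices that are not corners, and give these vertices the label $1$. Put $\gamma$ on the $\ell$ black edges, leaving one leg of each free. The contraction is an element of $H^{\otimes\ell}$ that depends linearly on $c$ or $a$. This defines $i_\ell$.

For a component of the target, let the $\ell$ black sides of the cap be inputs. The contraction is a bilinear form on $H^{\otimes\ell}\times C$ or $H^{\otimes\ell}\times A$. The Frobenius pairing turns it into the map $o_\ell$.

Both sides of the claim are multiplicative under disjoint union, so let $M$ be connected. A matrix element of $o\circ Z_T(M)\circ i$ is the amplitude of the surface obtained by gluing all caps to $M$. Each interior vertex of this surface has exactly one mark, and the surface is the $\widehat M$ of Section~\ref{sec:cob}. By Proposition~\ref{prop:correlators}, its amplitude is $\mathcal F(\widehat M)$, which is the same matrix element of $Z(M)$.
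\end{proof}

\begin{rem}\label{rem:subquotient}
For a triangulated $1$-manifold $Y$, let $\mathcal V(Y)$ be the span of the images of all $Z_T(M)\circ i$ with target $Y$. These spaces are preserved by the maps $Z_T$. The map $o\colon\mathcal V(Y)\to Z(Y)$ is onto, as one sees by taking a cylinder for $M$. It intertwines $Z_T$ with $Z$, because
\[
 o\,Z_{T'}(M')\,Z_T(M)\,i=Z(M'\circ M)=Z(M')\,o\,Z_T(M)\,i .
\]
So $Z$ is a quotient of a subfunctor of $Z_T$.
\end{rem}

\begin{rem}
For an arbitrary field of characteristic other than $2$ and $3$, apply the theorem over the algebraic closure. The labelled datum has finitely many entries, so the state sum and the maps $i$ and $o$ are defined over a finite extension.
\end{rem}

\subsection{Examples}

The simplest non-semisimple example is the closed TQFT of $(J,\Res)$. By Proposition~\ref{prop:LG}, the single datum $\mathrm{LG}(n,r,1)$ computes it.

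To apply the theorem to a given symmetric Frobenius algebra $A$, one needs some closed sector $C$. Extension problems of this kind are discussed in~\cite{IK,BSZ}. The following elementary choice suffices for us, and we claim no novelty for it.

\begin{cor}\label{cor:all}
Every commutative Frobenius algebra over $k$ is the algebra $Z(S^1)$ of a TQFT that has a state sum as in Theorem~\ref{thm:main}. Every symmetric Frobenius algebra over $k$ is the algebra $Z(I)$ of such a TQFT.
\end{cor}

\begin{proof}
For the first claim, take $A=0$. For the second, we may assume that $A$ is indecomposable. If $A=M_N(k)$ with $\eps_A=\kappa\tr$, take $C=k$, $\eps_C(1)=\kappa^2$ and $\imath^*=\kappa^{-1}\tr$.

Otherwise the radical $\mathfrak r$ of $A$ is non-zero, and $\nu(a)\mathfrak r=0$ by~\eqref{eq:nu}. So $\nu(a)$ is a non-unit of the local algebra that is the centre of $A$, and hence lies in $\mathfrak r$. Thus $K=\nu(A)$ satisfies $K^2=0$. The formula $\langle\nu(a),\nu(b)\rangle=\eps_A(\nu(a)b)$ defines a non-degenerate symmetric form on $K$. Let
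\[
 C=k1\oplus K\oplus ks,\qquad xx'=\langle x,x'\rangle s,\quad xs=s^2=0\qquad(x,x'\in K),
\]
and let $\eps_C$ be the coefficient of $s$. Put $\imath(x)=x$, $\imath(s)=0$ and $\imath^*(a)=\nu(a)+\eps_A(a)s$. Then $\imath$ is an algebra homomorphism because $K^2=0$, and $\imath\imath^*=\nu$. The identity $\eps_C(c\,\imath^*(a))=\eps_A(\imath(c)a)$ holds for $c=1$, for $c\in K$ and for $c=s$ by the definitions.
\end{proof}

For $p\geq5$, the corollary covers the modular group algebras and the matrix algebras of~\cite[Examples~2.10(2) and~2.11(2)]{LP}. Theorem~\ref{thm:main} also covers~\cite[Example~2.19]{LP}, in which $C$ is not the centre of $A$.

\section{State sums on closed surfaces}\label{sec:closed}

Definition~\ref{def:datum} imposes no equations beyond symmetry, and so one may ask which invariants it allows. For closed surfaces in characteristic zero there is a complete answer. The use of Gram matrices of partitions in the proof follows the study of realizations of genus sequences by Khovanov, Ostrik and Kononov~\cite{KOK}.

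\begin{thm}\label{thm:converse}
Let $\operatorname{char}k=0$, and let $f\colon\{0,1,2,\dots\}\to k$ be a function. The following are equivalent.
\begin{enumerate}
\item There is an unlabelled datum whose amplitude on every connected closed marked surface of genus $g$ is $f(g)$.
\item There are $l\geq0$, $x_1,\dots,x_l\in k^\times$, $z\in k$ and $m\in\Z$ such that
\[
 f(g)=\sum_{j=1}^lx_j^{\,g-1}+z\,\delta_{g,0}+m\,\delta_{g,1}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Given (2), add the data $\mathrm{Mat}(1,\kappa_j)$ with $\kappa_j^{-2}=x_j$, $\mathrm{Sph}(k,z\cdot\id)$ and $\mathrm{Tor}(m)$.

Assume (1), and triangulate all boundary circles with one edge. Let $K_0,K_1\in\End(H)$ be the maps of a cylinder and of a cylinder with a handle. Gluing $p\geq1$ copies in a cycle gives $f(1)=\str K_0^p$ and $f(p+1)=\str K_1^p$. Distinct geometric sequences are linearly independent, so $f(1)$ is the superdimension of the generalized $1$-eigenspace of $K_0$. In particular, it is an integer. Similarly,
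\[
 f(g)=\sum_{x\neq0}m_x\,x^{g-1}\qquad(g\geq2),
\]
where $m_x\in\Z$ is the superdimension of the generalized $x$-eigenspace of $K_1$. It remains to prove that $m_x\geq0$.

Suppose that $m_x<0$. Choose a polynomial $e(u)$, divisible by $u^2$, that is $1$ at $x$ and $0$ at the other non-zero eigenvalues of $K_1$. For a partition $\pi$ of $\{1,\dots,N\}$, take a disjoint union of surfaces of genus zero whose boundary circles form the blocks of $\pi$. Apply $e(u)$ to each component, where $u^j$ adds $j$ handles. Triangulate and mark the surfaces in this linear combination in any way. With outgoing boundaries we obtain a vector $v_\pi\in H^{\otimes N}$, and with incoming boundaries a covector $v^\pi$.

In $v^\sigma(v_\pi)$, a connected component that has genus $g_0$ before the handles are added contributes $m_xx^{g_0-1}$. The components are the blocks of the join $\pi\vee\sigma$, and the numbers $g_0-1$ add up to $N-|\pi|-|\sigma|$. Hence
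\[
 v^\sigma(v_\pi)=x^{N-|\pi|-|\sigma|}\,m_x^{|\pi\vee\sigma|}
 =x^{N-|\pi|-|\sigma|}\sum_{\rho\geq\pi,\sigma}m_x(m_x-1)\cdots(m_x-|\rho|+1),
\]
where $\rho$ runs over the common coarsenings of $\pi$ and $\sigma$. The incidence matrix of the partition lattice is unitriangular, and none of the falling factorials vanishes. So the matrix $(v^\sigma(v_\pi))$ is invertible, and the number of partitions of $N$ points is at most $(\dim H)^N$, where $\dim H$ is the total dimension. This is false for large $N$.
\end{proof}

The odd part of $H$ is needed for $f(1)<0$, since $f(1)=\str K_0^p$ for all $p$. We do not know whether it can be avoided in Theorem~\ref{thm:main}.

\begin{thebibliography}{99}
\bibitem{ASS} I.~Assem, D.~Simson and A.~Skowro\'nski, \emph{Elements of the representation theory of associative algebras}, Vol.~1, Cambridge University Press, 2006.
\bibitem{BP} C.~Bachas and P.~M.~S.~Petropoulos, Topological models on the lattice and a remark on string theory cloning, Comm. Math. Phys. 152 (1993).
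\bibitem{BSZ} S.~Barkan, J.~Steinebrunner and A.~Y.~Zhang, Open 2D TFTs admit initial open-closed extensions, arXiv:2509.02553.
\bibitem{BT} J.~W.~Barrett and S.~O.~G.~Tavares, Two-dimensional state sum models and spin structures, arXiv:1312.7561.
\bibitem{Bauer} A.~Bauer, Generalized topological state-sum constructions and their universality, arXiv:1909.03031.
\bibitem{BLM} J.~Beck, A.~Losev and P.~Mnev, Combinatorial 2d higher topological quantum field theory from a local cyclic $A_\infty$ algebra, arXiv:2402.04468.
\bibitem{CMM} N.~Carqueville and F.~Montiel Montoya, Extending Landau-Ginzburg models to the point, arXiv:1809.10965.
\bibitem{CM} N.~Carqueville and D.~Murfet, Adjunctions and defects in Landau-Ginzburg models, arXiv:1208.1481.
\bibitem{DKR} A.~Davydov, L.~Kong and I.~Runkel, Field theories with defects and the centre functor, arXiv:1107.0495.
\bibitem{Dy} T.~Dyckerhoff, Compact generators in categories of matrix factorizations, Duke Math. J. 159 (2011).
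\bibitem{FHK} M.~Fukuma, S.~Hosono and H.~Kawai, Lattice topological field theory in two dimensions, Comm. Math. Phys. 161 (1994).
\bibitem{Ha} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Mathematics 20, Springer, 1966.
\bibitem{HSV} J.~Hesse, C.~Schweigert and A.~Valentino, Frobenius algebras and homotopy fixed points of group actions on bicategories, Theory Appl. Categ. 32 (2017).
\bibitem{IK} M.~S.~Im and M.~Khovanov, One-dimensional topological theories with defects: the linear case, arXiv:2210.00371.
\bibitem{KL} A.~Kapustin and Y.~Li, Topological correlators in Landau-Ginzburg models with boundaries, Adv. Theor. Math. Phys. 7 (2003).
\bibitem{KOK} M.~Khovanov, V.~Ostrik and Y.~Kononov, Two-dimensional topological theories, rational functions and their tensor envelopes, arXiv:2011.14758.
\bibitem{LP05} A.~D.~Lauda and H.~Pfeiffer, Open-closed strings: Two-dimensional extended TQFTs and Frobenius algebras, arXiv:math/0510664.
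\bibitem{LP} A.~D.~Lauda and H.~Pfeiffer, State sum construction of two-dimensional open-closed Topological Quantum Field Theories, arXiv:math/0602047.
\bibitem{Mu} D.~Murfet, Residues and duality for singularity categories of isolated Gorenstein singularities, arXiv:0912.1629.
\bibitem{NR} S.~Novak and I.~Runkel, State sum construction of two-dimensional topological quantum field theories on spin surfaces, arXiv:1402.2839.
\bibitem{SP} C.~Schommer-Pries, The classification of two-dimensional extended topological field theories, arXiv:1112.1000.
\bibitem{Va2} C.~Vafa, String vacua and orbifoldized LG models, Mod. Phys. Lett. A 4 (1989).
\bibitem{Va} C.~Vafa, Topological Landau-Ginzburg models, Mod. Phys. Lett. A 6 (1991).
\end{thebibliography}

\end{document}
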